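\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\ex}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Heavy}{\textsc{Heavy}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\INPUT}{\item[\textbf{Input:}]}
\newcommand{\OUTPUT}{\item[\textbf{Output:}]}

\title{A Truthful Mechanism for Combinatorial Public Projects\\ via Coarse Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

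\begin{abstract}
In \emph{Combinatorial Public Projects}, a planner selects at most $k$ of $m$ projects on behalf of players with private valuations. Dughmi (2011) proved that for matroid rank sum valuations, accessed through bounded-lottery-value oracles, there is a truthful-in-expectation $(1-1/e)$-approximation mechanism that runs in expected polynomial time.

We give a short and self-contained proof of this theorem. Truthfulness calls for exact samples from a distribution that is the optimum of a convex program. We obtain them without ever optimizing accurately: a coarse solution reveals one project of substantial probability, and removing some of that probability leaves a program of the same kind. The proof needs no ellipsoid method, gradient oracle, inclusion--exclusion formula or exponential-time fallback.
\end{abstract}

\section{Introduction}

A basic question of \emph{algorithmic mechanism design} is whether an efficient algorithm can keep its approximation ratio when its input is held by self-interested players. \emph{Combinatorial Public Projects} (CPP) is a standard test case. Each of $n$ players has a valuation on the subsets of $m$ projects, and we must select at most $k$ projects so that the sum of the players' values is as large as possible. For publicly known monotone submodular valuations the greedy algorithm achieves a ratio of $1-1/e$~\cite{NWF78}. Unless $P=NP$, this cannot be improved even for coverage functions~\cite{Feige98}.

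Dughmi~\cite{D11} showed that a truthful-in-expectation mechanism achieves the same ratio for \emph{matroid rank sum} valuations, a class that contains the coverage functions. His mechanism follows the \emph{convex rounding} framework of Dughmi, Roughgarden and Yan~\cite{DRY11}. It draws $k$ projects independently from a distribution $x^*$, chosen to maximize the expected welfare of the resulting set. This expected welfare is a concave function of the distribution.

The idea is simple, but the proof has two long parts. The first establishes concavity. It expands the probability of each outcome by inclusion--exclusion, and regroups the second derivatives into ``discrete Hessians'' whose sign is imported from~\cite{DRY11}. The second part deals with the fact that $x^*$ may be irrational, while truthfulness tolerates no error. It builds a gradient oracle, runs the ellipsoid method, and raises the precision adaptively until each random draw is determined. To make this work it perturbs the rounding scheme by an exponentially small amount, and then repairs the approximation ratio by occasionally running an exhaustive search.

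\subsection{Contributions}

We prove the same theorem, with the same ratio, oracle model and exact truthfulness, from three observations.

\begin{enumerate}
\item \emph{Coarse optimization suffices for exact sampling.} An estimate of $x^*$ within distance $\frac1{2m}$ identifies a project $j$ with $x^*_j\ge\frac1{2m}$. We output $j$ with probability $\frac1{2m}$, and otherwise sample from what remains of $x^*$. The remainder is the optimum of the same objective over a smaller copy of the simplex. Shrinking the simplex does not worsen the condition number, so we simply recurse. Each estimate comes from a fixed number of greedy steps.

\item \emph{The perturbation is already paid for.} Drawing $k$ projects gives the ratio $1-(1-1/k)^k$, which exceeds $1-1/e$ by at least $\frac1{9k}$. We can therefore perturb with probability $\frac1{9k}$. This makes the condition number polynomial and leaves no loss to repair.

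\item \emph{Concavity can be read off from ordered draws.} When the expected welfare is written as a sum over sequences of $k$ projects, its second derivative is immediate, and for a matroid rank function it is minus a sum of squares.
\end{enumerate}

The first observation is the main new step. Beyond Taylor's theorem and the basic properties of matroid rank and closure, everything the theorem needs is proved below. We do not optimize the degree of the running time.

\subsection{Additional Related Work}

CPP was introduced by Papadimitriou, Schapira and Singer~\cite{PSS08}. The papers~\cite{D11,DRY11} have a joint journal version~\cite{DRY16}, which treats non-negative combinations of gross substitutes valuations. Remark~\ref{rem:gs} extends our proof to that class. Dughmi, Roughgarden, Vondr\'ak and Yan~\cite{DRVY11} replace the ellipsoid method by local search and use only value queries, but their mechanism is only approximately truthful.

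Several of our ingredients are borrowed. Independent draws, and the idea of adding curvature by occasionally selecting a random project, come from~\cite{D11}. The use of parallel classes in Claim~\ref{claim:form} is the argument of~\cite{DRY11} for discrete Hessians, and the payments are the usual sampled VCG payments, as in~\cite{D11,DRY11}. Lemma~\ref{lem:approx} uses the greedy analysis of~\cite{NWF78}. Claim~\ref{claim:heavy} uses the standard analysis of the Frank--Wolfe method~\cite{FW56,Jaggi13}.

The sampler has two precedents. Keane and O'Brien~\cite{KO94} construct Bernoulli factories by repeatedly subtracting a crude approximation and rescaling the remainder. Garber and Hazan~\cite{GH16} and Wang, Qi and Zhang~\cite{WQZ25} accelerate the Frank--Wolfe method by confining it to shrinking regions around the optimum. We are not aware of an earlier use of these ideas to sample exactly from the optimum of a convex program.

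\section{Preliminaries}

We write $S+a$ for $S\cup\set{a}$, $\norm{\cdot}$ for the Euclidean norm, and $e_1,\dots,e_m$ for the unit vectors of $\RR^m$. The simplex $\Delta=\set{x\in\RR^m: x\ge0,\ \sum_j x_j=1}$ is identified with the set of distributions on $[m]=\set{1,\dots,m}$.

\subsection{Combinatorial Public Projects}

An instance consists of the projects $[m]$, a bound $k\le m$, and valuations $v_1,\dots,v_n:2^{[m]}\to\RR_+$. We assume $k\geq 1$, since $k=0$ is trivial. A set $S\subseteq[m]$ is \emph{feasible} if $|S|\le k$; this is the \emph{flexible} variant of CPP. The \emph{welfare} of $S$ is $v(S)=\sum_i v_i(S)$.

\subsection{Mechanism Design Basics}

A mechanism maps reported valuations, taken from a known class, to a random feasible set $S$ and random payments $p_1,\dots,p_n$. It is \emph{truthful-in-expectation} if, whatever the others report, a player $i$ with valuation $v_i$ maximizes $\ex[v_i(S)-p_i]$ by reporting $v_i$. It is \emph{$\alpha$-approximate} if, under truthful reports, $\ex[v(S)]$ is at least $\alpha$ times the largest welfare of a feasible set.

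\subsection{Matroid Rank Sum Valuations}

A \emph{matroid rank sum (MRS)} function is a non-negative linear combination of rank functions of matroids on $[m]$. Such functions vanish on $\emptyset$ and are monotone and submodular. If every $v_i$ is MRS then so is $v$, and
\begin{equation}\label{eq:W}
0\le v(S)\le W:=\sum_{j\in[m]}v(\set{j})\qquad\text{for all }S\subseteq[m].
\end{equation}
For a matroid with rank function $u$, the \emph{closure} of $S$ is $\cl(S)=\set{a: u(S+a)=u(S)}$. Adding an element raises the rank by at most one, and adding an element of $\cl(S)$ does not change the closure.

\subsection{Lotteries and Oracles}

A \emph{bounded-lottery-value oracle} for $v_i$~\cite{D11} receives a set $R\subseteq[m]$, a number $k\in[m]$, and a vector $x\ge0$ with $\sum_j x_j\le1$. It returns the expected value of $v_i$ on the union of $R$ with $k$ independent draws, where a draw yields project $j$ with probability $x_j$ and yields nothing with the remaining probability.

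We use two special cases. Queries with $x=0$ return $v_i(R)$. Queries with $R=\emptyset$ and $x\in\Delta$, summed over the players, return the value at $x$ of the polynomial
\begin{equation}\label{eq:G}
G(x)=\sum_{j_1,\dots,j_k\in[m]} v(\set{j_1,\dots,j_k})\,x_{j_1}\cdots x_{j_k}.
\end{equation}
We charge unit time for an oracle call and for adding, scaling or comparing oracle answers. All other computation, including writing down the queries, is counted in bit operations.

\subsection{Convex Rounding}

A \emph{rounding scheme} $r$ assigns to each $x\in\Delta$ a distribution $r(x)$ over feasible sets, and does not depend on the valuations. The approach of~\cite{DRY11} is to output a sample from $r(x^*)$, where $x^*$ maximizes
\[
f(x)=\ex_{S\sim r(x)}[v(S)]
\]
over $\Delta$. We will need $f$ to be concave in the following quantitative sense.

\begin{definition}
Let $\kappa$ be a positive integer. A polynomial $g$ on $\RR^m$ is \emph{$\kappa$-conditioned} if there is some $\lambda>0$ such that
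\[
\lambda\norm{d}^2\;\le\;-d^{\top}\nabla^2g(x)\,d\;\le\;\kappa\lambda\norm{d}^2
\]
for all $x\in\Delta$ and all $d\in\RR^m$ with $\sum_j d_j=0$.
\end{definition}

For such a $g$ and all $x,y\in\Delta$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\tfrac{\lambda}{2}\norm{y-x}^2\;\le\; g(x)+\nabla g(x)\cdot(y-x)-g(y)\;\le\;\tfrac{\kappa\lambda}{2}\norm{y-x}^2 .
\end{equation}
If $x^*$ maximizes $g$ over $\Delta$, then $\nabla g(x^*)\cdot(y-x^*)\le0$, and so
\begin{equation}\label{eq:growth}
g(x^*)-g(y)\ge\tfrac{\lambda}{2}\norm{y-x^*}^2\qquad\text{for all }y\in\Delta.
\end{equation}
In particular, the maximizer is unique.

\section{The Mechanism}

We now prove the main theorem of~\cite{D11}.

\begin{theorem}\label{thm:main}
In the bounded-lottery-value oracle model, combinatorial public projects with MRS valuations admits a mechanism that is truthful-in-expectation, is $(1-1/e)$-approximate, and has expected running time $\poly(n,m)$.
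\end{theorem}

Section~\ref{sec:rounding} defines the rounding scheme and proves its approximation ratio (Lemma~\ref{lem:approx}). Section~\ref{sec:convex} shows that its expected welfare is polynomially conditioned (Lemma~\ref{lem:convex}). Section~\ref{sec:solve} shows how to draw exactly from the maximizer of any such function (Lemma~\ref{lem:sample}). Section~\ref{sec:payments} adds payments and completes the proof.

\subsection{The Rounding Scheme}\label{sec:rounding}

Let $\mu=\frac1{9k}$. Our rounding scheme is Algorithm~\ref{alg:round}. It uses $x$ only through independent draws.

\begin{algorithm}[ht]
\caption{The Rounding Scheme $r$}\label{alg:round}
\begin{algorithmic}[1]
\INPUT A distribution $x\in\Delta$
\OUTPUT A feasible set
\STATE With probability $1-\mu$, draw $j_1,\dots,j_k$ independently from $x$ and return $\set{j_1,\dots,j_k}$.
\STATE Otherwise, draw $a,b$ independently from $x$. If $a=b$, return $\emptyset$. If $a\ne b$, return $\set{j}$ for a uniformly random $j\in[m]$.
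\end{algorithmic}
\end{algorithm}

Two draws differ with probability $1-\norm{x}^2$, so the expected welfare is
\begin{equation}\label{eq:f}
f(x)=(1-\mu)\,G(x)+\frac{\mu W}{m}\bigl(1-\norm{x}^2\bigr).
\end{equation}
We regard $f$ as the polynomial given by this formula. It has the following two properties.

\begin{lemma}\label{lem:convex}
If $v$ is MRS and $W>0$, then $f$ is $6m^5$-conditioned.
\end{lemma}

\begin{lemma}\label{lem:approx}
If $v$ is MRS and $O$ is feasible, then $\max_{x\in\Delta}f(x)\ge(1-1/e)\,v(O)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
By monotonicity we may assume $|O|=k$. Let $x$ be uniform on $O$. For every set $S$, submodularity and monotonicity give
\[
\ex_{j\sim x}\bigl[v(S+j)-v(S)\bigr]\ge\tfrac1k\bigl(v(S\cup O)-v(S)\bigr)\ge\tfrac1k\bigl(v(O)-v(S)\bigr).
\]
Each draw therefore multiplies the expectation of $v(O)-v(S)$ by at most $1-1/k$, and so $G(x)\ge(1-q)\,v(O)$ with $q=(1-1/k)^k$. The inequalities $1-z\le e^{-z-z^2/2}$ and $e^{-z}\le 1/(1+z)$, valid for $z\in[0,1]$, yield
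\[
q\le e^{-1}e^{-1/(2k)}\le\frac1e\Bigl(1-\frac1{2k+1}\Bigr)\le\frac1e-\mu .
\]
The second term of~\eqref{eq:f} is non-negative, so $f(x)\ge(1-\mu)(1-q)\,v(O)\ge(1-1/e)\,v(O)$.
\end{proof}

\subsection{Convexity for Matroid Rank Sum Valuations}\label{sec:convex}

This section proves Lemma~\ref{lem:convex}. Fix $d\in\RR^m$ with $\sum_j d_j=0$, and for $S\subseteq[m]$ let
\[
Q_S=\sum_{a,b\in[m]}v(S+a+b)\,d_ad_b .
\]

\begin{claim}\label{claim:form}
For every $S\subseteq[m]$ we have $0\le-Q_S\le mW\norm{d}^2$.
\end{claim}

\begin{proof}
By~\eqref{eq:W}, $|Q_S|\le W(\sum_j|d_j|)^2\le mW\norm{d}^2$. Since $Q_S$ is linear in $v$, it remains to show that $Q_S\le0$ when $v$ is the rank function of one matroid. Partition the elements $a\notin\cl(S)$ into classes according to the set $\cl(S+a)$. For all $a,b\in[m]$, equal or not,
\[
v(S+a+b)=v(S+a)+v(S+b)-v(S)-\mathbf{1}[a\text{ and }b\text{ lie in a common class}].
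\]
Indeed, if $a$ or $b$ is in $\cl(S)$, then adding it changes no rank. Otherwise $v(S+a)=v(S+b)=v(S)+1$, and $v(S+a+b)$ is $v(S)+1$ or $v(S)+2$ according to whether or not $\cl(S+a)=\cl(S+b)$.

Multiply by $d_ad_b$ and sum. Each of the first three terms on the right is independent of $a$ or of $b$, and so contributes zero because $\sum_j d_j=0$. What remains is
\[
Q_S=-\sum_{\text{classes }C}\Bigl(\sum_{a\in C}d_a\Bigr)^2\le0.\qedhere
\]
\end{proof}

Let $x\in\Delta$ and $k\ge2$, and substitute $x+td$ into~\eqref{eq:G}. A term in $t^2$ arises by taking $d$ from two of the $k$ factors and $x$ from the others. All $\binom k2$ choices contribute equally, so
\[
d^{\top}\nabla^2G(x)\,d=k(k-1)\,\ex[Q_S],
\]
where $S$ is the set formed by $k-2$ independent draws from $x$. For $k=1$, $G$ is linear. In both cases Claim~\ref{claim:form} gives $0\le-d^{\top}\nabla^2G(x)\,d\le k^2mW\norm{d}^2$. With $\lambda=2\mu W/m$, equation~\eqref{eq:f} now gives
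\[
\lambda\norm{d}^2\le-d^{\top}\nabla^2f(x)\,d\le(\lambda+k^2mW)\norm{d}^2=\bigl(1+\tfrac92k^3m^2\bigr)\lambda\norm{d}^2 .
\]
Since $1+\frac92k^3m^2\le6m^5$, this proves Lemma~\ref{lem:convex}.

\subsection{Sampling from the Optimum of the Convex Program}\label{sec:solve}

Let $\theta=\frac1{2m}$. Algorithm~\ref{alg:heavy} finds a coordinate on which the maximizer has mass at least $\theta$, and Algorithm~\ref{alg:sample} turns it into an exact sampler. They only compare values of the objective, and need to know $\kappa$ but not $\lambda$. Ties are broken toward the smallest index.

\begin{algorithm}[ht]
\caption{$\Heavy(g)$}\label{alg:heavy}
\begin{algorithmic}[1]
\INPUT A $\kappa$-conditioned $g$, with maximizer $x^*$ over $\Delta$
\OUTPUT An index $j$ with $x^*_j\ge\theta$
\STATE Let $T=32\kappa m^2$ and $y^0=e_1$.
\FOR{$t=1,\dots,T$}
\STATE With $\gamma=\frac2{t+1}$, let $y^t$ maximize $g$ among the $m$ points $(1-\gamma)\,y^{t-1}+\gamma e_j$, $j\in[m]$.
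\ENDFOR
\STATE Return the index of a largest coordinate of $y^T$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Sample(g)$}\label{alg:sample}
\begin{algorithmic}[1]
\INPUT A $\kappa$-conditioned $g$, with maximizer $x^*$ over $\Delta$
\OUTPUT An index distributed as $x^*$
\STATE Let $j=\Heavy(g)$.
\STATE With probability $\theta$, return $j$.
\STATE Otherwise, return $\Sample(g')$, where $g'(y)=g\bigl(\theta e_j+(1-\theta)y\bigr)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sample}
Let $g$ be $\kappa$-conditioned, with maximizer $x^*$ over $\Delta$. Then $\Sample(g)$ returns each $j$ with probability exactly $x^*_j$. Given an oracle that evaluates $g$ at rational points of $\Delta$, it runs in expected time $\poly(\kappa,m)$.
\end{lemma}

We first check that Algorithm~\ref{alg:heavy} meets its specification.

\begin{claim}\label{claim:heavy}
For $g$ and $x^*$ as in Lemma~\ref{lem:sample}, the index $j=\Heavy(g)$ satisfies $x^*_j\ge\theta$.
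\end{claim}

\begin{proof}
Let $h_t=g(x^*)-g(y^t)$. Consider step $t$, and write $y=y^{t-1}$. For every $j$, the choice of $y^t$, the upper bound in~\eqref{eq:taylor}, and $\norm{e_j-y}^2\le2$ give
\[
g(y^t)\ge g(y)+\gamma\,\nabla g(y)\cdot(e_j-y)-\kappa\lambda\gamma^2 .
\]
Average these inequalities with weights $x^*_j$. The lower bound in~\eqref{eq:taylor} gives $\nabla g(y)\cdot(x^*-y)\ge h_{t-1}$, so $h_t\le(1-\gamma)h_{t-1}+\kappa\lambda\gamma^2$. Multiplying by $t(t+1)$, we get
\[
t(t+1)\,h_t\le(t-1)t\,h_{t-1}+4\kappa\lambda .
\]
Summing over $t$ yields $h_T\le4\kappa\lambda/T=\lambda\theta^2/2$, and hence $\norm{y^T-x^*}\le\theta$ by~\eqref{eq:growth}. A largest coordinate of $y^T$ is at least $1/m=2\theta$, so the same coordinate of $x^*$ is at least $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $g_0=g,g_1,g_2,\dots$ be the functions in the successive calls, and let $j_s=\Heavy(g_s)$. Both sequences are deterministic, since the coins only decide when to stop.

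We have $g_{s+1}=g_s\circ\varphi$, where $\varphi(y)=\theta e_{j_s}+(1-\theta)y$ maps $\Delta$ bijectively onto $\set{x\in\Delta:x_{j_s}\ge\theta}$. Since
\[
\nabla^2g_{s+1}(y)=(1-\theta)^2\,\nabla^2g_s(\varphi(y)),
\]
every $g_s$ is $\kappa$-conditioned, with the same $\kappa$. Let $x^s$ be its maximizer over $\Delta$. By Claim~\ref{claim:heavy}, $x^s$ lies in the image of $\varphi$. Its preimage then maximizes $g_{s+1}$, which means that
\[
x^s=\theta e_{j_s}+(1-\theta)\,x^{s+1}.
\]
Unrolling this identity gives
\[
x^*=\sum_{s\ge0}\theta(1-\theta)^s\,e_{j_s}.
\]
The algorithm stops in call $s$ with probability $\theta(1-\theta)^s$, and then returns $j_s$. So the right-hand side is exactly the distribution of its output.

Call $s$ evaluates $g_s$ at $mT$ points. Those of step $t$ have coordinates with common denominator $t(t+1)$, so they correspond to evaluations of $g$ at points with common denominator $(2m)^s\,t(t+1)$. Call $s$ therefore takes time $\poly(\kappa,m,s)$. It is reached with probability $(1-\frac1{2m})^s$, so the expected total time is $\poly(\kappa,m)$.
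\end{proof}

\subsection{Computing Payments and Completing the Proof}\label{sec:payments}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given reported valuations, the allocation rule $\A$ first computes $W$. If $W>0$, it runs Algorithm~\ref{alg:round}, making each draw by an independent call to $\Sample(f)$ with $\kappa=6m^5$. If $W=0$, then $f\equiv0$ and $\A$ runs Algorithm~\ref{alg:round} on $e_1$. By Lemmas~\ref{lem:convex} and~\ref{lem:sample}, the output is distributed exactly as $r(x^*)$ for a maximizer $x^*$ of $f$ over $\Delta$. By Lemma~\ref{lem:approx}, $\A$ is $(1-1/e)$-approximate.

Each evaluation of~\eqref{eq:f} takes $n$ oracle calls, and at most $\max(k,2)$ draws are needed. Every random choice is a uniform choice among $O(m)$ options, which takes $O(\log 2m)$ fair bits in expectation. Thus $\A$ runs in expected time $\poly(n,m)$.

The mechanism selects the output $S$ of $\A$. For each player $i$ it also runs $\A$ with $i$'s report replaced by the zero valuation, obtains a set $S_i$, and charges
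\[
p_i=\sum_{\ell\ne i}v_\ell(S_i)-\sum_{\ell\ne i}v_\ell(S).
\]
This takes $n$ more runs of $\A$ and $O(n^2)$ more oracle calls.

To verify truthfulness, fix the other players' reports, and let $f$ be the objective formed from these reports and the true valuation of player $i$. Any report by $i$ leads to $S\sim r(x)$ for some $x\in\Delta$, and gives $i$ the expected utility
\[
f(x)-\ex\Bigl[\sum_{\ell\ne i}v_\ell(S_i)\Bigr].
\]
The second term does not depend on $i$'s report, and the truthful report leads to an $x$ that maximizes the first.
\end{proof}

As in~\cite{D11}, payments are non-negative in expectation, because $S_i$ is drawn from the distribution $r(x)$ that is best for the players other than $i$. A truthful player's expected utility is also non-negative, because adding $v_i$ can only increase the objective at each point of $\Delta$.

\begin{remark}\label{rem:gs}
Matroids were used only to show that $Q_S\le0$. The same inequality holds for normalized monotone gross substitutes valuations, so the proof covers their non-negative combinations, the class treated in~\cite{DRY16}. To see this, fix $S$ and let $w(a,b)=v(S+a)+v(S+b)-v(S)-v(S+a+b)$. A gross substitutes valuation is submodular and satisfies $w(a,b)\ge\min\set{w(a,c),w(c,b)}$ for distinct $a,b,c\notin S$~\cite{RGP02}. Monotonicity and submodularity give $w\ge0$ and extend this inequality to all $a,b,c$. For each $\tau>0$ the relation $w(a,b)\ge\tau$ is then symmetric and transitive, so it partitions a subset of $[m]$ into classes. Summing over these classes, $-Q_S=\int_0^\infty\sum_C(\sum_{a\in C}d_a)^2\,d\tau\ge0$.
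\end{remark}

\end{document}
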